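\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{defnt}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\II}[1]{[\![#1]\!]}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ext}{\tau_\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}[1]{\left\|#1\right\|_{TV}}

\begin{document}
\title{A short proof of metastability\\ between the clicks of Muller's ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

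Mariani, Pardoux and Velleret have shown that the infinite dimensional
diffusion of Muller's ratchet, conditioned on not having clicked, converges
exponentially fast in total variation to a unique quasi-stationary
distribution, with constants that are also valid for all large finite
dimensional truncations. We give a short proof of this theorem, based on two
estimates in which the dimension never appears. The first one is It\^o's
formula for a single bounded function. The second one is a Harnack inequality
with a small additive error, which is read off Kingman's coalescent. An
elementary contraction argument then concludes. The proof covers every
truncation level and requires a weaker moment assumption than the original one.

\section{Introduction}

\subsection{General presentation}

In an asexual population without back mutation, a child carries at least as many
deleterious mutations as its parent. If the class of mutation-free individuals
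is lost by chance, it is therefore lost forever. Such a loss is called a click
of Muller's ratchet \cite{M64,H78}. Selection may postpone the click for a long
time, during which the population appears to be at equilibrium. This apparent
equilibrium is described by a quasi-stationary distribution (QSD), that is, an
initial law which is preserved by the dynamics conditioned on the absence of a
click.

We consider the diffusion model of Etheridge, Pfaffelhuber and Wakolbinger
\cite{EPW09}, which has one coordinate for each possible number of mutations.
Audiffren and Pardoux \cite{AP13} proved that it is well posed and clicks in
finite time. Mariani, Pardoux and Velleret \cite{MPV25} then established the
existence of a unique QSD, together with exponential convergence in total
variation. Their proof is, to our knowledge, the only one available. It combines
comparisons with one-dimensional diffusions, successive estimates of the first
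three moments, an aggregation of the last coordinates, the parabolic Harnack
inequality in large finite dimension, and the general criteria of
\cite{V22,V23}.

The purpose of this paper is to reach the same conclusion directly. The argument
has three parts.
\begin{itemize}
\item Before the click, the process spends little time in states where the best
class is small or the mean number of mutations is large. This holds uniformly in
the initial condition and follows from one Lyapunov function.
\item Without selection, the population at time $1$ descends from finitely many
ancestors and depends on the past only through their types. Any given list of
types can be produced in one unit of time by one mutation-free individual. This
compares the laws of the process for two initial conditions, up to a small
error. The Girsanov density of selection preserves the comparison.
\item Such a comparison makes the normalized semigroup a strict contraction on
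centered functions, for an explicit norm.
\end{itemize}
Apart from textbook tools, we take for granted only the well-posedness of the
equation and the fact that Kingman's coalescent comes down from infinity. No
lemma of \cite{MPV25} and no general theorem on quasi-stationarity is used.

The model is specified in Subsection~\ref{sec_model}. Section~\ref{sec_results}
contains the theorem and the two estimates on which it relies. In
Section~\ref{sec_outlook} we compare the method with earlier ones and indicate
the origin of its ingredients. The two estimates are proved in
Sections~\ref{sec_occ} and \ref{sec_harnack}, and the theorem in
Section~\ref{sec_main}.

\subsection{The mathematical model of Muller's ratchet}
\label{sec_model}

\subsubsection{The stochastic diffusion}

Let $\lambda>0$ be the mutation rate, $\alpha>0$ the cost of a mutation, and
$d\in\II{1,\infty}$ the largest number of mutations that an individual may
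carry. For $d=\infty$, the set $\II{0,d}$ is $\mathbb Z_+$. We fix $\eta>2$ and
denote by $\bar\cX_d$ the set of probability vectors $x=(x_i)_{i\in\II{0,d}}$
such that $\sum_i i^\eta x_i<\infty$. The mean and the variance of $x$ are
\[
M(x):=\sum\nolimits_i i\,x_i,\qquad V(x):=\sum\nolimits_i (i-M(x))^2x_i .
\]
The proportion $X_i(t)$ of individuals with $i$ mutations satisfies
\begin{equation}\label{SDE}
\begin{split}
\dd X_i&=\alpha\,(M-i)X_i\,\dd t+\lambda\,(X_{i-1}-\one_{\{i<d\}}X_i)\,\dd t
+\dd N_i,\\
\dd\langle N_i,N_j\rangle&=X_i\,(\delta_{ij}-X_j)\,\dd t .
\end{split}
\end{equation}
Here $X_{-1}\equiv0$, the $N_i$ are continuous martingales started at $0$, and
we write $M$, $V$ for $M(X(t))$, $V(X(t))$. This is the system studied in
\cite{MPV25}, where the martingales are represented as
$\dd N_i=\sqrt{X_i}\,\dd W_i-X_i\sum_j\sqrt{X_j}\,\dd W_j$.
The following facts are taken from \cite[Theorem~2.1]{Shi87} for finite $d$ and
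from \cite[Section~2]{AP13} for $d=\infty$.

\begin{prop}\label{prop_wp}
For any $\alpha\ge0$ and $x\in\bar\cX_d$, the system \eqref{SDE} has a solution
in $\bar\cX_d$ started at $x$, with continuous coordinates and with a moment of
order $\eta$ that is a.s.\ bounded on bounded time intervals. Its law $\PR_x$ is
unique, and $(\PR_x)$ is a strong Markov family. Moreover, $N:=\sum_i iN_i$ is a
continuous local martingale and, with the convention $X_\infty\equiv0$,
\begin{equation}\label{eq_M}
\begin{gathered}
\dd M=\big(\lambda(1-X_d)-\alpha V\big)\,\dd t+\dd N,\\
\dd\langle N\rangle=V\,\dd t,\qquad
\dd\langle N,N_i\rangle=(i-M)X_i\,\dd t .
\end{gathered}
\end{equation}
\end{prop}

We work on the canonical space of continuous paths in $[0,1]^{\II{0,d}}$, with
its natural filtration $(\cF_t)$. The clicking time, the state space before the
click and the killed semigroup are
\begin{gather*}
\ext:=\inf\{t\ge0;\ X_0(t)=0\},\qquad \cX_d:=\{x\in\bar\cX_d;\ x_0>0\},\\
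P_tf(x):=\E_x\big[f(X(t));\ t<\ext\big].
\end{gather*}
The process $X_0(t)\exp\big(\int_0^t(\lambda-\alpha M)\,\dd s\big)$ is a
nonnegative local martingale, so that $X_0$ stays at $0$ after $\ext$. Since
$e^{\lambda t}X_0(t)$ is a submartingale, we obtain
\begin{equation}\label{eq_surv}
P_t1(x)\ge\E_x[X_0(t)]\ge e^{-\lambda t}x_0 .
\end{equation}

\subsubsection{Notations}

The space $B(\cX_d)$ of bounded measurable functions is equipped with the
supremum norm $\|\cdot\|$, and $B_+(\cX_d)$ is its nonnegative cone. We write
$\mu(f)$ for $\int f\,\dd\mu$ and set $\TV{\mu}:=\sup_{\|f\|\le1}|\mu(f)|$.
A superscript $0$, as in $\PR^0_x$, $\E^0_x$ and $P^0_t$, refers to the neutral
model, in which $\alpha$ is replaced by $0$.

Throughout the paper, a \emph{constant} is a number that depends only on
$\alpha$, $\lambda$ and the parameters explicitly mentioned. In particular, it
never depends on $d$.

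\section{Exponential quasi-stationarity results}
\label{sec_results}

\subsection{Exponential quasi-stationarity}

The two notions below are those used in \cite{MPV25}, after \cite{V23}.

\begin{defnt}
Let $\nu$ be a probability measure on $\cX_d$, let $h\in B_+(\cX_d)$ satisfy
$\nu(h)=1$, and let $\rho_0\ge0$. The semigroup $P$ displays quasi-stationary
convergence (QSC) with characteristics $(\nu,h,\rho_0)$ if there are
$C,\gamma>0$ such that, for all $t\ge0$ and all signed measures $\mu$ with
$\TV{\mu}\le1$,
\begin{equation}\label{QSC}
\TV{e^{\rho_0t}\mu P_t-\mu(h)\,\nu}\le Ce^{-\gamma t}.
\end{equation}
\end{defnt}

The function $h$ is called the survival capacity. The corresponding estimate for
the conditioned process, started from a probability measure $\mu$, is
\begin{equation}\label{COND}
\TV{\PR_\mu(X(t)\in\cdot\mid t<\ext)-\nu}
\le C\,\frac{\TV{\mu-\nu}}{\mu(h)}\,e^{-\gamma t}.
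\end{equation}

\begin{defnt}
The Q-process exists on $\cX_d$ if there is a homogeneous strong Markov family
$(\Q_x)_{x\in\cX_d}$ such that $\PR_x(\Lambda\mid t<\ext)\to\Q_x(\Lambda)$ as
$t\to\infty$, for all $x\in\cX_d$, $s\ge0$ and $\Lambda\in\cF_s$.
\end{defnt}

\subsection{The finite and infinite dimensional cases}

\begin{theo}\label{th_main}
Let $\alpha,\lambda>0$ and $\eta>2$. For every $d\in\II{1,\infty}$, the
semigroup $P$ displays QSC on $\cX_d$, with characteristics $(\nu,h,\rho_0)$
such that $0<\rho_0\le\lambda$. In addition:
\begin{enumerate}
\item[(i)] both \eqref{QSC} and \eqref{COND} hold with $C,\gamma>0$ that depend
only on $\alpha$ and $\lambda$;
\item[(ii)] for any $y_0\in(0,1)$, the function $h$ is bounded from below on
$\{x\in\cX_d;\ x_0\ge y_0\}$ by a positive number that depends only on $\alpha$,
$\lambda$ and $y_0$;
\item[(iii)] $\nu$ is the only QSD, and the Q-process exists on $\cX_d$.
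\end{enumerate}
\end{theo}

\begin{rem}
The main theorem of \cite{MPV25} (Theorem~2.4.1 in the arXiv version) is the
case $\alpha\in(0,1)$, $\eta=6$, $d=\infty$, together with (i) for all $d$ above
some threshold. Theorem~\ref{th_main} also contains their finite dimensional
result (Theorem~2.3.2).
\end{rem}

The uniform moment estimates of \cite[Proposition~2.3.4]{MPV25} come as a
by-product, here for exponential moments.

\begin{cor}\label{cor_mom}
For any $c>0$, the probability $\nu\big(\{x;\ \sum_ie^{ci}x_i\ge r\}\big)$ tends
to $0$ as $r\to\infty$, uniformly in $d\in\II{1,\infty}$.
\end{cor}

\subsection{Two estimates ensuring exponential quasi-stationarity}

For $x\in\cX_d$, $m\ge1$ and $f\in B(\cX_d)$, we define
\[
R(x):=\frac{1+M(x)}{x_0}\ge1,\qquad G_m:=\{x\in\cX_d;\ R(x)\le m\},\qquad
Uf:=\int_0^1P_sf\,\dd s .
\]
On $G_m$ we have both $M(x)\le m$ and $x_0\ge1/m$.

\begin{prop}[Occupation estimate]\label{prop_occ}
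There is a constant $C_0$ such that
$\E_x\int_0^{1\wedge\ext}\log R(X(s))\,\dd s\le C_0$ for all $x\in\cX_d$.
In particular, for any $m>1$,
\begin{equation}\label{eq_occ}
\|U\one_{G_m^c}\|\le C_0/\log m .
\end{equation}
\end{prop}

\begin{prop}[Harnack inequality with an error]\label{prop_har}
For any $m\ge1$ and $\eps>0$, there is a constant $K=K(m,\eps)$ such that, for
all $f\in B_+(\cX_d)$ and $y\in G_m$,
\[
\|P_2f\|\le K\,P_2f(y)+\eps\|f\|.
\]
\end{prop}

\section{Outlook}
\label{sec_outlook}

\subsection{Why the dimension plays no role}

The comparison of two initial conditions requires some finite dimensional
object. In \cite{MPV25}, it is obtained by letting all the classes beyond a
given rank vanish at the same time, which calls for a control of the boundaries
and of higher moments. Here it is the list of the types of the ancestors. Their
number has a law that does not depend on $d$, and the first moment alone keeps
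their types bounded. The variance enters the proof twice, but we never need its
moments. In Section~\ref{sec_occ} it comes with a favorable sign, and in
Subsection~\ref{sec_girs} it is the clock of a martingale bounded from below.

The constants that we obtain are crude. They give no information on the clicking
rate in large populations, for which we refer to \cite{EPW09,HPW26}.

\subsection{Previous arguments of the same kind}

The general plan of a return estimate followed by a comparison is that of
\cite{MPV25}. Proposition~\ref{prop_har} is a fixed-time relative of the
``almost perfect harvest'' condition of \cite{V23}. The relevance of the product
$X_0M$, the upper bound on the Girsanov density and the Brownian time change of
$M$ all appear in \cite{AP13}; see also \cite{ES00,PSW12} for changes of measure
with unbounded selection. The coalescent description of the neutral model is
classical \cite{K82,DH82,DK96}. Total variation estimates for Fleming--Viot
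processes, by means of lines of descent or of couplings, go back to
\cite{EG93,EK98}.

Domination of a kernel up to a small error is known to yield quasi-compactness
\cite{He07,Vi25}, and other criteria for QSC are given in \cite{CV23,BCGM22}. We
argue directly in order to keep the constants independent of $d$. The invariant
functional of Subsection~\ref{sec_mean} comes from a theorem of M.~G.~Krein
\cite[Appendix, 2.6]{Sch71}, whose short proof is included. The contraction of
Subsection~\ref{sec_contr} combines an inequality of Doeblin--Fortet type
\cite{DF37} with a tuning of the norm in the spirit of \cite{HM11}. What we
believe to be new is the Lyapunov function of Section~\ref{sec_occ}, and the
derivation of Proposition~\ref{prop_har} from the coalescent.

\section*{Proofs}

\section{Proof of Proposition \ref{prop_occ}}
\label{sec_occ}

We work on $[0,\ext)$ and set $S:=1+M$ and $u:=X_0S$, so that $u\ge X_0>0$ and
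$R=S^2/u$. By \eqref{SDE} and \eqref{eq_M}, the drift $b$ of $u$ and the rate
$a$ of its quadratic variation satisfy
\begin{align*}
b&=(\alpha M-\lambda)\,u+X_0\big(\lambda(1-X_d)-\alpha V\big)-MX_0
\ \le\ \alpha Su,\\
a&=S^2X_0(1-X_0)+X_0^2V-2SMX_0^2\ \ge\ Su-3u^2 .
\end{align*}
Consider the bounded function
\[
\phi(v):=\int_0^v w^{-1/2}e^{-2\alpha w}\,\dd w,
\qquad\text{for which}\qquad
\tfrac12\phi''(v)=-\Big(\alpha+\frac1{4v}\Big)\phi'(v)<0 .
\]
It is chosen so that the two terms $\alpha Su$ cancel in It\^o's formula.
Indeed, the drift of $\phi(u)$ is
\[
b\,\phi'(u)+\tfrac12a\,\phi''(u)
\le\phi'(u)\Big(-\frac S4+\frac{3u}4+3\alpha u^2\Big)
\le c_1-\tfrac14\sqrt R\,e^{-2\alpha u},
\]
where $c_1:=\sup_{v>0}\big(\frac34v^{1/2}+3\alpha v^{3/2}\big)e^{-2\alpha v}$ is
finite. The inequality $z\ge\log(2z)$, applied to
$z=\frac12\sqrt R\,e^{-2\alpha u}$, gives
\[
\tfrac14\sqrt R\,e^{-2\alpha u}\ge\tfrac14\log R-\alpha u .
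\]
On the other hand, the drift of $X_0$ is
$(\alpha M-\lambda)X_0\ge\alpha u-\alpha-\lambda$. The process $\phi(u)-X_0$,
which takes its values in $[-1,\phi(\infty)]$, thus has a drift of at most
\[
c_1+\alpha+\lambda-\tfrac14\log R .
\]
We take expectations at time $1\wedge\sigma_j$, where
$\sigma_j:=\inf\{t;\ X_0\le1/j\text{ or }M+V\ge j\}$ increases to $\ext$. Since
$\log R\ge0$, monotone convergence yields the first claim, with
$C_0:=4\,(c_1+\alpha+\lambda+1+\phi(\infty))$. Markov's inequality then gives
\eqref{eq_occ}. \qed

\section{Proof of Proposition \ref{prop_har}}
\label{sec_harnack}

We first prove the comparison for the neutral model and for two initial
conditions in $G_m$. Selection is added next, and Proposition~\ref{prop_occ}
finally removes the restriction on one of the two initial conditions.

\subsection{Step 1: comparison in the neutral model}

Run Kingman's coalescent on $\mathbb N=\{1,2,\dots\}$ up to time $t$, each pair
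of blocks merging at rate $1$, and mark the branches of the resulting forest by
a Poisson process of rate $\lambda$. For any $t>0$, the number $A_t$ of blocks
at time $t$ is a.s.\ finite, and equals $1$ with positive probability
\cite{K82}. We number these blocks in the order of their least elements. For
$\ell\in\mathbb N$, let $\pi(\ell)\le A_t$ be the number of the block of $\ell$,
and let $\kappa(\ell)$ be the number of marks on the ancestral line of $\ell$.
Given i.i.d.\ types $\xi_1,\xi_2,\dots$ with law $x\in\bar\cX_d$, independent of
the marked forest, we set
\[
\zeta_\ell:=\big(\xi_{\pi(\ell)}+\kappa(\ell)\big)\wedge d .
\]
For a word $k=(k_1,\dots,k_n)\in\II{0,d}^n$, we write
$x^k:=x_{k_1}\cdots x_{k_n}$. The next lemma is the usual duality. Its proof is
recalled in the appendix.

\begin{lem}\label{lem_dual}
For any word $k$, we have
$\E^0_x[X(t)^k]=\PR(\zeta_1=k_1,\dots,\zeta_n=k_n)$. The empirical distribution
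of $\zeta_1,\dots,\zeta_\ell$ converges a.s., as $\ell\to\infty$, to a random
vector $Y$ which has the law of $X(t)$ under $\PR^0_x$.
\end{lem}

\begin{lem}\label{lem_neutral}
For any $m\ge1$ and $\eps>0$, there is a constant $K_0=K_0(m,\eps)$ such that,
for all $f\in B_+(\cX_d)$, $x,y\in G_m$ and $s\in[1,2]$,
\[
P^0_sf(x)\le K_0\,P^0_2f(y)+\eps\|f\|.
\]
\end{lem}

\begin{proof}
We extend $f$ by $0$ outside $\cX_d$. Since $X_0$ is absorbed at $0$, we may
then write $P^0_tf(z)=\E^0_z[f(X(t))]$ for every $z\in\bar\cX_d$. Choose an
integer $n$ such that $\PR(A_1>n)\le\eps/2$, and then an integer
$J\ge2n(m+\lambda)/\eps$.

We apply Lemma~\ref{lem_dual} with $t=1$. On $\{A_1\le n\}$, the vector $Y$ is a
function of the marked forest and of $\xi_1,\dots,\xi_n$. For
$k\in\II{0,d}^n$, let $g(k)\in[0,\|f\|]$ be the expectation of
$f(Y)\one_{\{A_1\le n\}}$ when $(\xi_1,\dots,\xi_n)$ is set equal to $k$ (with
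$f(Y):=0$ if the limit $Y$ does not exist). This number does not involve the
initial condition, and for every $z\in\bar\cX_d$,
\begin{equation}\label{eq_poly}
\sum\nolimits_k z^kg(k)\ \le\ P^0_1f(z)\ \le\
\sum\nolimits_k z^kg(k)+\frac\eps2\|f\|.
\end{equation}
We compare both sides of the lemma with the finite sum
\[
\Gamma:=\sum\nolimits_{k\in\II{0,J\wedge d}^n}g(k).
\]

\emph{Upper bound.} By Markov's inequality, the weights $z^k$ of the words that
contain a letter larger than $J$ add up to at most $nM(z)/J$. Hence
$P^0_1f(z)\le\Gamma+(nM(z)/J+\eps/2)\|f\|$. We take $z=X(s-1)$, whose mean $M$
has expectation at most $m+\lambda$ under $\PR^0_x$ by \eqref{eq_M}. The Markov
property gives
\[
P^0_sf(x)\le\Gamma+\eps\|f\|.
\]

\emph{Lower bound.} For $k\in\II{0,J}^n$, consider the event that, in the marked
forest of height $1$, we have $\pi(\ell)=1$ and $\kappa(\ell)=k_\ell$ for all
$\ell\le n$. It has positive probability, since the $n$ lines may merge before
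time $1$, with $k_\ell$ marks on line $\ell$ before its first merger and no
other mark. Let $p>0$ be the smallest of these finitely many probabilities,
which do not involve $d$. On this event, $\xi_1=0$ implies
$\zeta_\ell=k_\ell\wedge d$ for all $\ell\le n$. Lemma~\ref{lem_dual} thus gives
$\E^0_y[X(1)^k]\ge p\,y_0\ge p/m$ for every $k\in\II{0,J\wedge d}^n$. By
\eqref{eq_poly} with $z=X(1)$,
\[
P^0_2f(y)\ge(p/m)\,\Gamma .
\]
The lemma follows with $K_0:=m/p$.
\end{proof}

\subsection{Step 2: adding selection}
\label{sec_girs}

Under $\PR^0_x$, equation \eqref{eq_M} and $M\ge0$ imply that
$N(t)\ge-M(x)-\lambda t$. Therefore
\begin{equation}\label{eq_Z}
0<Z(t):=\exp\Big(-\alpha N(t)-\frac{\alpha^2}2\langle N\rangle_t\Big)
\le e^{\alpha(M(x)+\lambda t)},
\end{equation}
and $Z$ is a true martingale. By Girsanov's theorem, weighting by $Z$ adds to
$X_i$ the drift $-\alpha\,\dd\langle N,N_i\rangle=\alpha(M-i)X_i\,\dd t$. By
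uniqueness in law, $\PR_x$ has density $Z(t)$ with respect to $\PR^0_x$ on
$\cF_t$.

\begin{lem}\label{lem_girs}
For any $m\ge1$ and $\eps>0$, there is a constant $K_1=K_1(m,\eps)$ such that,
for all $f\in B_+(\cX_d)$, $x\in G_m$ and $s\le2$,
\[
P_sf(x)\le e^{\alpha(m+2\lambda)}P^0_sf(x),\qquad
P^0_2f(x)\le K_1\,P_2f(x)+\eps\|f\|.
\]
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq_Z}. For the second one, the
Dambis--Dubins--Schwarz theorem provides, on an extension of the probability
space, a Brownian motion $W$ such that $N(t)=W(\langle N\rangle_t)$ under
$\PR^0_x$. Since $N\ge-m-2\lambda$ on $[0,2]$, we have
\[
\langle N\rangle_2\le\sigma:=\inf\{r\ge0;\ W(r)<-m-2\lambda\}<\infty
\quad\text{a.s.}
\]
Thus $Z(2)\ge\min_{r\le\sigma}\exp(-\alpha W(r)-\alpha^2r/2)$. This minimum is a
positive random variable whose law depends only on $\alpha$, $\lambda$ and $m$.
There is consequently a constant $K_1$ such that
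$\PR^0_x(K_1Z(2)<1)\le\eps$. It remains to multiply the inequality
$1\le K_1Z(2)+\one_{\{K_1Z(2)<1\}}$ by $f(X(2))\one_{\{2<\ext\}}$ and to take
expectations under $\PR^0_x$.
\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop_har}}

Since the sets $G_m$ increase with $m$, we may assume that $m>1$ and
$C_0/\log m\le\eps$. Let $c:=e^{\alpha(m+2\lambda)}$, $K_0:=K_0(m,\eps/c)$,
$K_1:=K_1(m,\eps/(cK_0))$ and $K:=cK_0K_1$. For $z,y\in G_m$ and $s\in[1,2]$,
Lemmas~\ref{lem_neutral} and \ref{lem_girs} give
\[
P_sf(z)\le c\,P^0_sf(z)\le cK_0\,P^0_2f(y)+\eps\|f\|
\le K\,P_2f(y)+2\eps\|f\|.
\]
Now let $x\in\cX_d$ be arbitrary. We use this bound on $G_m$ and the trivial
bound $\|f\|$ outside $G_m$:
\[
P_2f(x)=\int_0^1P_r(P_{2-r}f)(x)\,\dd r
\le K\,P_2f(y)+2\eps\|f\|+\|f\|\,U\one_{G_m^c}(x).
\]
By \eqref{eq_occ}, the last term is at most $\eps\|f\|$. As $\eps$ is arbitrary,
the proposition is proved. \qed

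\section{Proof of Theorem \ref{th_main}}
\label{sec_main}

Let $\theta=\lim_n\|P_{2n}1\|^{1/n}$ be the spectral radius of $P_2$ on
$B(\cX_d)$. By \eqref{eq_surv}, $e^{-2\lambda}\le\theta\le1$. We set
\[
T:=P_2/\theta,\qquad\rho_0:=-\tfrac12\log\theta\in[0,\lambda].
\]
Proposition~\ref{prop_har}, applied with $\eps e^{-2\lambda}$, provides for any
$m\ge1$ and $\eps>0$ a constant $K_{m,\eps}\ge1$ such that
\begin{equation}\label{H}
\|Tf\|\le K_{m,\eps}\,Tf(y)+\eps\|f\|
\qquad\text{for all } f\in B_+(\cX_d),\ y\in G_m .
\end{equation}

\subsection{Step 1: an invariant mean}
\label{sec_mean}

We call \emph{mean} a positive linear functional $\nu$ on $B(\cX_d)$ such that
$\nu(1)=1$. Countable additivity is not required at this stage and will be
obtained in Step~3. Let $m_*:=\exp(2C_0e^{2\lambda})$ and $G:=G_{m_*}$.

\begin{lem}\label{lem_mean}
There is a mean $\nu$ such that $\nu T=\nu$ and $\nu(\one_G)\ge1/2$.
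\end{lem}

\begin{proof}
For $s>1$, let $\Pi_s:=\sum_{n\ge0}s^{-n-1}T^n$ and $g_s:=\Pi_s1\ge1/s$. Then
\[
Tg_s=sg_s-1\le\big(s-1/\|g_s\|\big)\,g_s .
\]
Since $T$ has spectral radius $1$, this forces $\|g_s\|\ge1/(s-1)$. Choose $x_s$
with $g_s(x_s)\ge\|g_s\|/2$. The means $\mu_s(f):=\Pi_sf(x_s)/g_s(x_s)$ satisfy
$\mu_s(sf-Tf)=f(x_s)/g_s(x_s)\to0$ as $s\downarrow1$. By the Banach--Alaoglu
theorem they have a weak$^*$ cluster point $\mu$, which is a mean with
$\mu T=\mu$.

From $U1\ge P_21$ we get $\mu(U1)\ge\theta\ge e^{-2\lambda}$. Since $U$ commutes
with $T$, the mean $\nu(f):=\mu(Uf)/\mu(U1)$ is invariant as well. By
\eqref{eq_occ}, $\nu(\one_{G^c})\le e^{2\lambda}C_0/\log m_*=1/2$.
\end{proof}

\subsection{Step 2: contraction}
\label{sec_contr}

\begin{lem}\label{lem_contr}
There are constants $C_1>0$ and $q\in(0,1)$ such that
$\|T^nf\|\le C_1q^n\|f\|$ for all $n\ge0$ and all $f\in B(\cX_d)$ with
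$\nu(f)=0$.
\end{lem}

\begin{proof}
We use twice the following consequence of Lemma~\ref{lem_mean}: if $g\ge0$
everywhere and $g\ge\beta$ on $G$, for some real $\beta$, then
$\nu(g)\ge\beta/2$.

Let $L:=2K_{m_*,1/2}$. By \eqref{H} applied to $|f|$, we have
$\frac L2\,T|f|\ge\|Tf\|-\frac12\|f\|$ on $G$. Since $\nu T=\nu$, it follows
that
\begin{equation}\label{eq_DF1}
\|Tf\|\le L\,\nu(|f|)+\tfrac12\|f\|.
\end{equation}

Let now $K:=K_{m_*,1/(16L)}$. As $\nu(f)=0$, the positive and negative parts of
$f$ satisfy $\|Tf^\pm\|\ge\nu(Tf^\pm)=\frac12\nu(|f|)$. By \eqref{H} applied to
$f^+$ and to $f^-$,
\[
K\min(Tf^+,Tf^-)\ge\tfrac12\nu(|f|)-\frac{\|f\|}{16L}\qquad\text{on }G.
\]
Since $|Tf|=T|f|-2\min(Tf^+,Tf^-)$, we deduce that
\begin{equation}\label{eq_DF2}
\nu(|Tf|)\le\Big(1-\frac1{2K}\Big)\nu(|f|)+\frac{\|f\|}{16LK}.
\end{equation}

Define the norm $\|f\|_*:=4LK\,\nu(|f|)+\|f\|$. Adding $4LK$ times
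\eqref{eq_DF2} to \eqref{eq_DF1} gives
\[
\|Tf\|_*\le(4LK-L)\,\nu(|f|)+\tfrac34\|f\|\le q\,\|f\|_*,
\qquad q:=1-\frac1{4K}.
\]
As $\nu(Tf)=0$, this inequality can be iterated, and the lemma holds with
$C_1:=1+4LK$.
\end{proof}

\subsection{Step 3: the characteristics}

The function $T1-1$ has mean zero under $\nu$ and norm at most $e^{2\lambda}$.
Lemma~\ref{lem_contr} thus gives
$\|T^{n+1}1-T^n1\|\le C_1e^{2\lambda}q^n$. Hence $T^n1$ converges uniformly, at
rate $q^n$, to some $h\in B_+(\cX_d)$, which satisfies $Th=h$ and $\nu(h)=1$.
Applying Lemma~\ref{lem_contr} also to $f-\nu(f)$, we obtain a constant $C_2$
such that
\begin{equation}\label{eq_disc}
\|T^nf-\nu(f)\,h\|\le C_2q^n\|f\|\qquad\text{for all }f\in B(\cX_d),\ n\ge0 .
\end{equation}
At any point $x$ with $h(x)>0$, this shows that the measures
$T^n(x,\cdot)/h(x)$ converge to $\nu$ uniformly over measurable sets. Therefore
$\nu$ is countably additive, that is, a probability measure on $\cX_d$.

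For $s\ge0$, the function $P_sh$ is fixed by $T$, so that $P_sh=c(s)h$ for some
number $c(s)$, by \eqref{eq_disc}. We have $0\le c\le1$, $c(s+t)=c(s)c(t)$ and
$c(2)=\theta$. Hence
\begin{equation}\label{eq_eig}
P_sh=e^{-\rho_0s}h .
\end{equation}
For $t=2n+s$ with $s\in[0,2)$, it follows that
$e^{\rho_0t}P_tf-\nu(f)h=e^{\rho_0s}P_s\big(T^nf-\nu(f)h\big)$. With
$\gamma:=-\frac12\log q$ and $C_3:=e^{2\lambda}C_2/q$, we get
\begin{equation}\label{eq_cont}
\|e^{\rho_0t}P_tf-\nu(f)\,h\|\le C_3e^{-\gamma t}\|f\|\qquad
\text{for all }t\ge0 .
\end{equation}
Integration against $\mu$ gives \eqref{QSC}. Replacing $f$ by $P_sf$ in
\eqref{eq_cont} and letting $t\to\infty$ shows that
$\nu P_s=e^{-\rho_0s}\nu$, so that $\nu$ is a QSD.

\subsection{Concluding the proof of Theorem \ref{th_main}}

\paragraph{Lower bound on the survival capacity.}
Since $\|h\|\ge\nu(h)=1$, inequality \eqref{H} with $f=h$ and $\eps=1/2$ gives
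$h\ge1/(2K_{m,1/2})$ on $G_m$. By \eqref{eq_eig}, we have $h\ge Uh$. Together
with \eqref{eq_surv} and \eqref{eq_occ}, this yields, for any $m>1$,
\[
h(x)\ge\frac{U\one_{G_m}(x)}{2K_{m,1/2}}
\ge\frac1{2K_{m,1/2}}\Big(e^{-\lambda}x_0-\frac{C_0}{\log m}\Big).
\]
The choice $\log m=2C_0e^\lambda/y_0$ proves (ii). In particular, $h>0$ on
$\cX_d$.

\paragraph{The conditioned process.}
For a probability measure $\mu$, let
$\mu_t:=\PR_\mu(X(t)\in\cdot\mid t<\ext)$ and
$r_t:=e^{\rho_0t}\mu P_t-\mu(h)\nu$. The measure $r_t$ is unchanged when $\mu$
is replaced by $\mu-\nu$, so that \eqref{eq_cont} gives
$\TV{r_t}\le C_3e^{-\gamma t}\TV{\mu-\nu}$. The identity
\[
\mu(h)\,(\mu_t-\nu)=r_t-r_t(1)\,\mu_t
\]
then implies \eqref{COND}, and (i) holds with $C:=2C_3$. If $\mu$ is a QSD, then
$\mu_t=\mu$ for all $t$, whence $\mu=\nu$.

\paragraph{Positivity of the clicking rate.}
With positive probability, $A_1=1$ and the only remaining line receives a mark
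between times $1$ and $2$. In Lemma~\ref{lem_dual} with $t=2$, we then have
$\zeta_\ell\ge1$ for all $\ell$. Thus $\PR^0_x(X_0(2)=0)>0$. Since $Z(2)>0$, we
get $P_21(x)<1$ for every $x\in\cX_d$. Hence $\theta=\nu(P_21)<1$, that is,
$\rho_0>0$.

\paragraph{The Q-process.}
By \eqref{eq_eig}, the process
$D_s:=e^{\rho_0s}\one_{\{s<\ext\}}h(X(s))/h(X(0))$ is a martingale with mean $1$
under $\PR_x$. It defines a law $\Q_x$ on the canonical space, with density
$D_s$ on $\cF_s$. Since $e^{\rho_0t}P_t1\to h$ uniformly, we have for any
$\Lambda\in\cF_s$:
\[
\PR_x(\Lambda\mid t<\ext)
=\frac{\E_x\big[P_{t-s}1(X(s));\ \Lambda,\ s<\ext\big]}{P_t1(x)}
\xrightarrow[t\to\infty]{}\E_x[D_s;\Lambda]=\Q_x(\Lambda).
\]
If $\sigma$ is a stopping time, the strong Markov property of $(\PR_x)$ shows
that $\Q_x$ has density $D_\sigma$ on $\cF_\sigma\cap\{\sigma<\infty\}$. With
$\vartheta$ the shift, the relation
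$D_{\sigma+t}=D_\sigma\cdot(D_t\circ\vartheta_\sigma)$ on $\{\sigma<\ext\}$ then
transfers the strong Markov property to $(\Q_x)$. This proves (iii) and
completes the proof of Theorem~\ref{th_main}. \qed

\subsection{Proof of Corollary \ref{cor_mom}}

Let $f$ be the indicator of $\{x;\ \sum_ie^{ci}x_i\ge r\}$, and let
$y:=(1,0,0,\dots)\in G_1$. By \eqref{H} and \eqref{eq_Z}, for any $\eps>0$,
\[
\nu(f)\le\|Tf\|\le K_{1,\eps}\,e^{2\lambda(1+\alpha)}P^0_2f(y)+\eps .
\]
When $x=y$ and $t=2$ in Lemma~\ref{lem_dual}, the type $\zeta_1$ is at most
$\kappa(1)$, which is a Poisson variable with mean $2\lambda$. Markov's
inequality thus gives $P^0_2f(y)\le\exp(2\lambda(e^c-1))/r$. We let
$r\to\infty$, and then $\eps\to0$. \qed

\appendix
\section*{Appendix}
\section{The coalescent representation}

We prove Lemma~\ref{lem_dual}. For a word $k$ of length $n$, let $k-e_\ell$ be
the word in which the letter $k_\ell$ is decreased by $1$, and let
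$k\setminus\ell$ be the word in which this letter is deleted. Both sides of the
first identity, seen as functions $w_t(k)$, satisfy $w_0(k)=x^k$ and
\[
\partial_tw_t(k)=\lambda\sum_{\ell\le n}
\big[w_t(k-e_\ell)-\one_{\{k_\ell<d\}}w_t(k)\big]
+\sum_{\ell<\ell'\le n}
\big[\one_{\{k_\ell=k_{\ell'}\}}w_t(k\setminus\ell')-w_t(k)\big],
\]
where $w_t$ vanishes on the words that contain the letter $-1$. For
$\E^0_x[X(t)^k]$, this is It\^o's formula. For
$\PR(\zeta_1=k_1,\dots,\zeta_n=k_n)$, it follows by conditioning on the first
mark or merger on the lines of $1,\dots,n$. The system has a unique solution, by
induction on $n+k_1+\dots+k_n$, which proves the identity.

In particular, the sequence $(\zeta_\ell)$ is exchangeable. By de Finetti's
theorem, its empirical distributions converge a.s.\ to a random probability
vector $Y$ such that $\E[Y^k]=\PR(\zeta_1=k_1,\dots,\zeta_n=k_n)$. The vectors
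$Y$ and $X(t)$ take their values in $[0,1]^{\II{0,d}}$ and have the same mixed
moments, so they have the same law. \qed

\end{document}
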